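# Cascades of walking transducers and the expressive power of CaRet

Claude

*Autonomous unpublished manuscript*

**Abstract.** CaRet is the temporal logic of calls and returns introduced by Alur, Etessami and Madhusudan. Whether it is expressively complete for first-order logic over nested words was left open by Alur, Arenas, Barceló, Etessami, Immerman and Libkin. We prove that it is not: even with past operators, CaRet cannot state that two consecutive procedure calls both contain a given event. We then examine two possible repairs. Adding the *within* operator produces a strict hierarchy, so no bound on its nesting depth gives a complete logic. Adding all modalities that can be evaluated by a deterministic automaton walking on the nested word does not give one either. These results hold over finite words and over infinite words. The proofs decompose a formula into a cascade of relabelling transducers, and turn each factor of the cascade into a homomorphism by padding its input.

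## 1. Introduction

Kamp's theorem [Kam68] makes first-order logic the usual yardstick for temporal logics. When words are replaced by richer models of behaviour, one asks which modalities are needed to reach it. This paper deals with the behaviours of recursive programs. These are modelled by *nested words*, in which each procedure call is linked to the matching return.

The logic CaRet [AEM04] has next and until operators along three kinds of paths. The linear path visits every position, the abstract path skips the bodies of called procedures, and the caller path follows the call stack. Alur *et al.* [AAB+08] obtained expressively complete logics for nested words in two ways. One uses a new kind of path, the summary path, and builds on Marx's theorem for trees [Mar05]. The other uses *within* operators, which evaluate a formula on a factor of the word in isolation; see also Bozzelli [Boz09]. They left open whether CaRet itself is complete, and expected a negative answer. To our knowledge the question has remained open. Its difficulty is that the operators can be nested, so that information gathered along one path can be carried along another.

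We show that CaRet, even with its past operators, cannot express the following first-order property:

> Some return is immediately followed by a call, and the event $p$ occurs during both of these invocations.

This is the first case of a hierarchy theorem: for every $k$, CaRet with $k+1$ nested within operators is strictly more expressive than CaRet with $k$. We also show that incompleteness does not come from the particular choice of three paths. A single first-order property escapes all modalities given by deterministic walking automata, however they are nested.

A related use of cascades appears in the work of Adsul, Gastin, Sarkar and Weil [AGSW22] on Mazurkiewicz traces. They study a logic with one since operator per process, that is, with operators following several overlapping chains. They replace a formula by a cascade of automata, each working along one chain and decorating the structure for its successors. A wreath product principle then allows one to remove the factors one at a time. They also show that their cascades of resets cannot, in general, compare the latest events of two processes. We use a similar decomposition for nested words, where the comparison that fails is between the matching return of a call and the next occurrence of $p$.

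To analyse a single factor we use the method of Bojańczyk and Colcombet [BC06], who showed that a deterministic tree-walking automaton can do little more than a depth-first search on suitably padded trees. Lemmas 4.4 and 4.6 are versions of their pattern construction and of their analysis of moves, for which we give short proofs. Their theorem concerns one automaton started at the root. We need to control the runs from all positions, in a form that can be iterated along a cascade, and this is our main technical result. Using indistinguishable trees as the leaves of the next level follows the hierarchy proofs for pebble automata and nested walking automata [BSSS06, tCS10]. In our hierarchy, walking tests may be nested without bound at every level.

**Overview.** We encode binary trees as nested words by replacing each symbol with a fixed template. Such an encoding is called a *presentation*. A transducer normally destroys this form, because two copies of a template receive different labels. We show that trees can be padded, without changing the property of interest, so that all copies receive the same labels. The output is then a presentation over a larger alphabet, and the argument applies again to the next transducer. After the last one, the labels at the two ends of the word do not depend on the encoded tree. Neither, therefore, does the value of the formula.

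**Organization.** Section 2 defines the logics. Section 3 introduces cascades and proves the cascade principle (Theorem 3.2). Section 4 is devoted to the flattening theorem (Theorem 4.3). The results on expressive power are derived in Section 5, and Section 6 mentions two further questions.

## 2. Preliminaries

### 2.1. Nested words and CaRet

All alphabets are finite, and their letters are divided into *calls*, *returns* and *internal* letters. When a letter is decorated with extra information, it keeps its type. A *nested word* is a finite or infinite word over such an alphabet. Calls and returns are matched like parentheses, and some may remain unmatched. First-order logic has the order on positions, the matching relation and a predicate for each letter.

The *scope* of a call is the factor from this call to its matching return, both included, or to the end of the word if the call is unmatched. A word is *balanced* if it is finite, non-empty and has no unmatched call or return. Our examples use the alphabet $\Sigma$ with one call $\langle$, one return $\rangle$ and internal letters $o,p,q$.

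CaRet uses three partial maps on positions.

- The *linear successor* $\mathrm{lin}(i)$ is $i+1$.
- The *abstract successor* $\mathrm{abs}(i)$ is the matching return if $i$ is a call. Otherwise it is $i+1$, provided that $i+1$ is not a return.
- The *caller* of $i$ is the greatest call $j<i$ which is unmatched or is matched after $i$.

Formulas are built from letters by Boolean connectives and by operators $\mathsf X^h$ and $\mathsf U^h$, for each of these maps $h$. The formula $\mathsf X^h\varphi$ holds at $i$ if $h(i)$ exists and satisfies $\varphi$. The formula $\varphi\,\mathsf U^h\,\psi$ holds at $i$ if, for some $n\ge0$, the position $h^n(i)$ satisfies $\psi$ and all $h^m(i)$ with $m<n$ satisfy $\varphi$. We also allow $h$ to be the inverse of $\mathrm{lin}$ or of $\mathrm{abs}$, which only strengthens our results. We write $\Diamond\varphi$ for $\mathit{true}\,\mathsf U^{\mathrm{lin}}\,\varphi$. A word satisfies a formula if its first position does.

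The *within* formula $\mathsf W\varphi$ holds at $i$ if $i$ is a call whose scope, taken as a word on its own, satisfies $\varphi$. This operator is not part of CaRet.

### 2.2. Walking modalities

A *walker* $A$ over an alphabet $\Gamma$ has a finite set $S$ of states and a transition function on $S\times\Gamma$. A transition either stops with a verdict $\top$ or $\bot$, or gives a new state and a move. The four moves are a step to the right, a step to the left, a forward jump from a call to its return, and a backward jump from a return to its call. The walker is *one-way* if it uses only right steps and forward jumps, or only left steps and backward jumps.

The *result* of the run from a given position and state is its verdict, if it stops. The result is $\bot$ if the run is infinite or attempts an impossible jump. If the run steps off the word, the result is the pair in $\{\text{left},\text{right}\}\times S$ formed by the side and the state of this exit.

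A walker $A$ over $\Sigma\times\{0,1\}^n$ with a chosen initial state defines a *walking modality*. To evaluate $A(\varphi_1,\dots,\varphi_n)$ at $i$, decorate every position with the truth values of $\varphi_1,\dots,\varphi_n$ and run $A$ from $i$. The formula holds if the result is $\top$.

From now on, a *formula* is built from letters, Boolean connectives, walking modalities and $\mathsf W$. It is *one-way* if all its walkers are; different walkers may have different directions. Its *depth* is the nesting depth of $\mathsf W$ alone.

**Lemma 2.1.** *Every operator of CaRet is a one-way walking modality.*

*Proof.* It suffices to compute each map $h$ by a one-way walk which fails when $h(i)$ is undefined, since an until operator repeats this walk while checking its arguments. This is immediate for $\mathrm{lin}$, $\mathrm{abs}$ and their inverses. To find the caller, first jump backward if the current position is a return, and then step left. Repeat this until a step lands on a call. ∎

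## 3. Cascades and the cascade principle

As in [AGSW22], we regard an automaton as a device which decorates its input.

**Definition 3.1.** The *transducer* $\chi_A$ of a walker $A$ acts on balanced words. At each position it keeps the letter and adds the function mapping each state to the result of the run from that position and state. A *cascade* is a composition $K=\chi_{A_n}\circ\dots\circ\chi_{A_1}$, with $n\geq0$, where each walker reads the output alphabet of the previous one.

Let $\Phi$ be a finite set of formulas and let $x,y$ be balanced words. We write $x\approx_\Phi y$ if, for every finite word $w$ and every finite or infinite word $w'$, each formula of $\Phi$ has the same value in $wxw'$ and in $wyw'$ at every position of $w$ and of $w'$. This is an equivalence relation. Replacing a balanced factor of a balanced word by an equivalent factor yields an equivalent word. Moreover,

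$$x\approx_{\{\psi\}}y\quad\text{implies}\quad x\approx_{\{\mathsf W\psi\}}y. \tag{1}$$

Indeed, the scope of a call outside $x$ either avoids $x$ or contains all of it.

An occurrence of a subformula in $\Phi$ is *outer* if it is not in the argument of a $\mathsf W$. Let $\Psi$ be the set of outer subformulas of the form $\mathsf W\psi$. Write $\widehat x$ for the word $x$ decorated with the truth values of the formulas of $\Psi$.

**Theorem 3.2 (Cascade principle).** *For every finite set $\Phi$ of formulas there is a cascade $K$ with the following property. If $x\approx_\Psi y$, and $K(\widehat x)$ and $K(\widehat y)$ have the same first letter and the same last letter, then $x\approx_\Phi y$. If the formulas of $\Phi$ are one-way, so are the walkers of $K$.*

*Proof.* We treat the outer subformulas in order of increasing size, starting with the empty cascade. For a subformula $A(\varphi_1,\dots,\varphi_n)$ we append one walker. It is the disjoint union of copies of $A$, one for each tuple $(\Delta_1,\dots,\Delta_n)$ of subsets of the current output alphabet. This copy takes its $j$-th input bit to be $1$ exactly on the letters of $\Delta_j$.

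Let $x,y$ satisfy the hypothesis. Transducers keep their input, so the first letters and the last letters agree at every stage of the cascade. Fix $w,w'$. We show by induction that each outer subformula $\varphi$ has two properties.

1. It has the same values in $wxw'$ and $wyw'$ at the positions of $w$ and $w'$.
2. At the stage where $\varphi$ has been treated, there is a set $\Delta$ of output letters such that $\varphi$ holds at a position of $x$ in $wxw'$, or of $y$ in $wyw'$, exactly when the output letter of that position lies in $\Delta$.

Letters and Boolean connectives are immediate. For $\varphi\in\Psi$, the first property is assumed. The second holds because the scope of a call of a balanced factor lies in that factor.

Let $\varphi=A(\varphi_1,\dots,\varphi_n)$, and consider the copy of $A$ indexed by the sets given by induction. The first and last output letters record what happens to a run of this copy which enters $x$ or $y$ from either side. These records agree, and no jump enters or leaves a balanced factor. Together with the first property for the $\varphi_j$, this shows that runs from a position of $w$ or $w'$, in any state, have the same result in both words. This gives the first property for $\varphi$.

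For a run starting inside $x$ or $y$, the output letter gives either its result or its first exit from the factor. The result after a given exit is the same in both words, as we have just seen. This gives the second property. ∎

**Corollary 3.3.** *The relation $\approx_\Phi$ has finite index.*

*Proof.* We use induction on depth. If $\Psi$ is empty, then $\approx_\Psi$ has one class. Otherwise it has finite index by (1) and the induction hypothesis. By Theorem 3.2, each of its classes meets finitely many classes of $\approx_\Phi$. ∎

## 4. Flattening a cascade

### 4.1. Trees and presentations

A *tree* is a term over constants $0,1,2$ and binary symbols $a,b$. We also consider the signature without $b$, in which case everything said about $b$ is to be ignored. The constants $1$ and $2$ are *marks*. A *context* is a tree in which some leaves, possibly none, are holes $\square$, numbered from left to right. Composition of one-hole contexts is written by juxtaposition.

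The *skeleton* of a tree with at least one mark is obtained by deleting all subtrees without marks and then contracting the nodes with a single child. The tree is *split* if its skeleton contains $b$. Its *colour* is the mark reached from the root of the skeleton by going left, right, left, right, and so on.

**Definition 4.1.** A map $r$ from trees to trees is *faithful* if, for every tree $z$ with a mark, $r(z)$ has a mark, has the colour of $z$, and is split exactly when $z$ is.

Faithful maps are closed under composition.

A *template* of arity $n$ is an expression $w_0\square w_1\cdots\square w_n$, where the words $w_i$ are non-empty and $w_0w_1\cdots w_n$ is balanced. An assignment $\rho$ of a template of the right arity to each symbol extends, by substitution, to trees and contexts. It maps trees to balanced words.

**Definition 4.2.** A *presentation* is a map of the form $\pi(z)=C[\rho(z)]$, where $\rho$ is such an assignment and $C$ is a template of arity one.

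In particular, the first and last letters of $\pi(z)$ do not depend on $z$. The goal of this section is the following result.

**Theorem 4.3 (Flattening).** *Let $\pi$ be a presentation and let $K$ be a cascade reading its alphabet. Suppose that the walkers of $K$ are one-way, or that the signature does not contain $b$. Then there is a faithful map $r$ such that $K\circ\pi\circ r$ is a presentation.*

The proof rests on three lemmas. We use twice a standard fact: the minimal ideal of a finite semigroup $M$ contains an idempotent $e$, and $eMe$ is then a group with identity $e$.

### 4.2. A neutral tree

A *padding* is a one-hole context without marks, other than $\square$. Inserting a padding in a tree does not change its skeleton. A *congruence* is an equivalence on trees and on one-hole contexts which is preserved when a part is replaced by an equivalent part.

**Lemma 4.4.** *Let $\equiv$ be a congruence of finite index. There is a padding $e$ with $ee\equiv e$ such that, for $t=e(0)$ and each $f\in\{a,b\}$, some two-hole context $f'$ has the following properties.*

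1. *It is obtained from $f(\square,\square)$ by inserting paddings, and it has a copy of $e$ at its root and immediately above each hole.*
2. *It satisfies $f'(\square,t)\equiv e\equiv f'(t,\square)$.*

*Proof.* The classes of paddings form a finite semigroup $M$. Let $e$ represent an idempotent of its minimal ideal, so that $e(t)\equiv t$. Put

$$\tilde f=e\,f(e,e),\qquad R=\tilde f(\square,t),\qquad L=\tilde f(t,\square).$$

The classes of $R$ and $L$ lie in the group $eMe$. Choose paddings $R^{-1}$ and $L^{-1}$, beginning with $e$, which represent their inverses. Define

$$f'=R^{-1}\,\tilde f(\square,\;L^{-1}R).$$

Then $f'(t,\square)=R^{-1}LL^{-1}R\equiv e$. Since $R(t)=L(t)$, we have $L^{-1}R(t)\equiv t$. Hence $f'(\square,t)\equiv R^{-1}R\equiv e$. ∎

### 4.3. Runs through padded contexts

Fix a presentation $\pi(z)=C[\rho(z)]$ and a walker $A$ with state set $S$. We speak of runs in a context $F$ to mean runs in $\rho(F)$.

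A context with $n$ holes has $n+1$ *ports*. Port $0$ consists of the two ends of $\rho(F)$, and port $i$ consists of the two ends of its $i$-th hole. Holes are filled with balanced words, so jumps never cross a port. A *crossing* of a port is specified by a side and a state. Let $D$ and $U$ be disjoint copies of $\{\text{left},\text{right}\}\times S$, used for crossings downward and upward in the tree, respectively. A subscript indicates the port.

The *behaviour* of $F$ is the map

$$D_0\cup U_1\cup\dots\cup U_n\longrightarrow U_0\cup D_1\cup\dots\cup D_n\cup\{\top,\bot\}$$

which sends a crossing into $F$ to the next crossing out of $F$, or to the result of the run if there is none. The behaviour of $\square$ is the *identity*: $d_0\mapsto d_1$ and $u_1\mapsto u_0$.

When one context is plugged into another, the new behaviour is the *composite* of their behaviours. It is computed by following the two maps across the common port, and an infinite alternation gives $\bot$. Equality of behaviours, written $\equiv$, is therefore a congruence of finite index. Let $e,t,a',b'$ be given by Lemma 4.4.

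We now keep only the crossings which can result from traversing $e$. Let $D^*$ be the set of $d\in D$ such that $e$ sends some element of $D_0$ to $d_1$. Let $U^*$ be the set of $u\in U$ such that $e$ sends some element of $U_1$ to $u_0$. The *reduced behaviour* of $F$ is the map

$$[F]\colon D^*_0\cup U^*_1\cup\dots\cup U^*_n\longrightarrow U^*_0\cup D^*_1\cup\dots\cup D^*_n\cup\{\top,\bot\}$$

defined as follows. In the context $eF(e,\dots,e)$, start with the given crossing into $F$. Follow the run until it leaves the whole of $eF(e,\dots,e)$, and take this last crossing, or the result of the run if it never leaves. A run which leaves has just traversed a copy of $e$, so the crossing does belong to $U^*$ or $D^*$.

Clearly $[F]$ depends only on the behaviour of $F$. For a tree $z$, the map $[z]$ determines the behaviour of $e(z)$. Say that a context or tree $G$ is *guarded* if $eG\equiv G$. Thus $t,a',b'$ are guarded.

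**Lemma 4.5.**

1. *If $eG$ is plugged into a hole of $F$, the reduced behaviour obtained is the composite of $[F]$ and $[G]$. The same holds when a guarded $G$ is plugged in directly.*
2. *Both $[\square]$ and $[e]$ are the identity.*

*Proof.* (1) Cut a run each time it completes a traversal of the middle copy of $e$ from one port to the other. After a downward traversal, it enters $G$ with a crossing in $D^*$, and the next portion of the run is the one which defines $[G]$. After an upward traversal, the next portion is the one which defines $[F]$. The assertion for guarded $G$ follows from $eG\equiv G$.

(2) Let $d\in D^*$, and suppose that $e$ sends $d'_0$ to $d_1$. The run which enters $ee$ with $d'$ reaches the middle port with $d$. Since $ee\equiv e$, it then leaves $ee$ at the bottom with $d$. Hence $[\square](d_0)=d_1$. The argument for $U^*$ is symmetric. Finally, by (1), $[e]$ is the composite of $[\square]$ with itself. ∎

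The next lemma says that only three motions survive padding: a search from left to right, a search from right to left, and an ascent to the root.

**Lemma 4.6.** *Let $f\in\{a,b\}$ and $\beta=[f']$. For each $d\in D^*$, the value $\bar d=[t](d)$ belongs to $U^*$, and there is an ordering $(i,j)$ of $\{1,2\}$ such that*

$$\beta(d_0)=d_i,\qquad \beta(\bar d_i)=d_j,\qquad \beta(\bar d_j)=\bar d_0 .$$

*If $u\in U^*$ is not of the form $\bar d$, then $\beta(u_1)=\beta(u_2)=u_0$. If $A$ is one-way, then $[a']=[b']$.*

*Proof.* By Lemmas 4.4 and 4.5, plugging $[t]$ into either hole of $\beta$ gives the identity. Let $\{k,l\}=\{1,2\}$. Plugging hole $l$ and considering the first step shows that, for all $d\in D^*$ and $u\in U^*$,

$$\beta(d_0)\in\{d_k\}\cup D^*_l,\qquad \beta(u_k)\in\{u_0\}\cup D^*_l. \tag{2}$$

The first inclusion, for both choices of $l$, gives $\beta(d_0)=d_i$ for some $i$. Let $j$ be the other hole.

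Plug hole $i$. The run from $d_0$ enters $t$ and must eventually leave with $d_j$. So $\bar d\in U^*$, and (2) forces $\beta(\bar d_i)=d_j$.

Now plug hole $j$ instead. The run from $\bar d_i$ passes through $d_j$ and $\bar d_j$, and must leave with $\bar d_0$. So (2) forces $\beta(\bar d_j)=\bar d_0$.

Next, suppose that $\beta(u_k)\ne u_0$. By (2), $\beta(u_k)=d_l$ for some $d$. With hole $l$ plugged, this run continues with $\bar d_l$. By (2) it then leaves through hole $k$ or with $\bar d_0$. As it must leave with $u_0$, we get $u=\bar d$.

Finally, a walker which only moves forward cannot go from hole $2$ to hole $1$. So $(i,j)=(1,2)$ for every $d$ and for both symbols. For a walker which only moves backward, we always have $(i,j)=(2,1)$. The map $d\mapsto\bar d$ does not depend on $f$, whence $[a']=[b']$. ∎

### 4.4. Proof of the flattening theorem

*Proof (of Theorem 4.3).* It suffices to treat a single transducer $\chi_A$. Indeed, if $\chi_{A_1}\circ\pi\circ r_1$ is a presentation, we apply the result to this presentation and to $\chi_{A_2}$, and so on, composing the faithful maps. We keep the notation of Section 4.3. By hypothesis and Lemma 4.6, either $b$ is absent or $[b']=[a']$.

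*Products.* Write $z\cdot z'$ for $a'(z,z')$. Call $d\in D^*$ *rightward* if its ordering in Lemma 4.6 is $(1,2)$, and *leftward* otherwise. In a product of several factors, however bracketed, the reduced behaviours of the factors are connected as follows.

- A rightward $d$ entering at the top enters the first factor. When $\bar d$ leaves a factor, the run enters the next factor with $d$. If there is no next factor, it leaves at the top with $\bar d$.
- A leftward $d$ behaves symmetrically.
- Every other $u\in U^*$ goes directly to the top.

The product is thus associative on reduced behaviours, also when some factors are holes. The reduced behaviours of guarded trees form a finite monoid with identity $[t]$.

*The map $r$.* Let $N$ be the subsemigroup generated by $[e(1)]$ and $[e(2)]$, and let $E$ be an idempotent of its minimal ideal. Choose non-empty products $g,g_1,g_2$ of copies of $e(1)$ and $e(2)$ such that $[g]=E$, and such that $[g_c]$ is the inverse of $E[e(c)]^2E$ in the group $ENE$. For $c\in\{1,2\}$, put

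$$m_c=\bigl(g\cdot e(c)\bigr)\cdot\bigl(e(c)\cdot g_c\bigr).$$

Since $[g_c]=E[g_c]$, we have $[m_c]=E$. Let $\sigma$ be the substitution

$$0\mapsto t,\qquad 1\mapsto m_1,\qquad 2\mapsto m_2,\qquad a\mapsto a',\qquad b\mapsto b',$$

and define $r(z)=(g\cdot\sigma(z))\cdot g$. For every tree $z$, both $\sigma(z)$ and $r(z)$ are guarded, and

$$[\sigma(z)]\in\{[t],E\},\qquad [r(z)]=E. \tag{3}$$

The skeletons of $g,m_1,m_2$ contain no $b$, so $r(z)$ is split exactly when $z$ is. In the skeleton of $r(z)$, going left and then right leads to the skeleton of $\sigma(z)$. In the skeleton of $m_c$, an alternating path reaches $c$ whichever direction it takes first. Hence $r$ is faithful.

*Claim.* Let $y$ be an occurrence of a subtree in $z$. In the word $\pi(r(z))$, the result of the run starting with a given crossing of port $0$ of $\sigma(y)$ depends neither on $z$ nor on $y$.

Write $r(z)=G(\sigma(y))$. We have $G\equiv eGe$ and $\sigma(y)\equiv e\sigma(y)$. So we may compute the result in $eG\,e\,e\,\sigma(y)$, starting between the two adjacent copies of $e$. The run either never leaves $ee$, or leaves it downward with some $d\in D^*$, or leaves it upward with some $u\in U^*$. This first phase does not depend on $z$ or $y$.

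The second phase lasts until the run leaves the tree at the top. As in Lemma 4.5, it is described by the composite of $[G]$, the identity $[\square]$, and $[\sigma(y)]$. By associativity and (3), we have $[G]=[(g\cdot\square)\cdot g]$. We may therefore compute its outcome in the product of the three factors $g,\sigma(y),g$.

Let $d$ be rightward. Entering $\sigma(y)$ with $d$ amounts to entering the second factor of $g\cdot(\sigma(y)\cdot g)$ with $d$. Leaving $\sigma(y)$ with $\bar d$ leads to entering the second factor of $(g\cdot\sigma(y))\cdot g$ with $d$. In each case both factors have reduced behaviour $E$, so the outcome does not depend on $y$. Leftward crossings are symmetric, and any other $u$ goes directly to the top.

If the run leaves the tree, its remainder is determined by $C$ and by the behaviour of $e(r(z))$. By (3), this behaviour does not depend on $z$. This proves the claim.

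*The new presentation.* The word $\pi(r(z))$ consists of the outer template $C[\rho((g\cdot\square)\cdot g)]$ and of one copy of the template $\rho(\sigma(f))$ for each occurrence of a symbol $f$ in $z$. Consider a run from a given position of one of these templates, in a given state. Either its result is determined within the template, or it reaches one of the ports in the claim, with a crossing determined within the template. Its result is therefore the same for all copies of the template and for all $z$.

So $\chi_A$ decorates each template in a fixed way. The decorated templates show that $\chi_A\circ\pi\circ r$ is a presentation. ∎

## 5. CaRet, within operators and first-order logic

### 5.1. Incompleteness and the within hierarchy

A *$0$-pattern* is the letter $p$. A *$(k+1)$-pattern* is a word

$$\langle x\rangle\,o^k\,\langle y\rangle,$$

where $x$ and $y$ are balanced and each contains a $k$-pattern as a factor. Containing a $k$-pattern is a first-order property. For $k=1$ it is the property stated in the introduction.

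Let $\mathsf N\varphi$ abbreviate $o\wedge\mathsf X^{\mathrm{lin}}\varphi$, and define

$$\alpha_0=p,\qquad \alpha_{k+1}=\mathsf W\Diamond\alpha_k\ \wedge\ \mathsf X^{\mathrm{abs}}\,\mathsf X^{\mathrm{lin}}\,\mathsf N^k\,\mathsf W\Diamond\alpha_k .$$

Let $w$ be balanced. By induction, $\alpha_k$ holds exactly at the positions of $w$, or of $wo^\omega$, where a $k$-pattern starts. So $\Diamond\alpha_k$, which has depth $k$, says that $w$ contains a $k$-pattern.

**Proposition 5.1.** *Let $k\ge0$, and let $\Phi$ be a finite set of one-way formulas of depth less than $k$. There are words $x_0\approx_\Phi x_1$, each of the form $\langle w\rangle$ with $w$ balanced, such that $x_1$ contains a $k$-pattern, $x_0$ does not, and neither contains a $j$-pattern with $j>k$.*

*Proof.* We use induction on $k$. For $k=0$ the set $\Phi$ is empty, and we take $x_0=\langle o\rangle$ and $x_1=\langle p\rangle$.

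Now let $\Phi$ have depth at most $k$, and let $\Psi$ and $K$ be as in Theorem 3.2. The formulas $\psi$ with $\mathsf W\psi\in\Psi$ have depth less than $k$. The induction hypothesis for them provides words $x_0,x_1$, and $x_0\approx_\Psi x_1$ by (1). Define a presentation $\pi_0(z)=\langle\rho(z)\rangle$ by

$$\rho(0)=x_0,\qquad \rho(1)=\rho(2)=x_1,$$

$$\rho(a)=\bigl\langle\,\square\,\langle\rangle\,\square\,\bigr\rangle,\qquad \rho(b)=\bigl\langle\,\langle\square\rangle\,o^k\,\langle\square\rangle\,\bigr\rangle .$$

Consider a $j$-pattern in $\pi_0(z)$ which is not inside a copy of $x_0$ or $x_1$. Then $j\geq1$, and its two main calls are separated by $o^{j-1}$. Neither can be the empty call $\langle\rangle$ of $\rho(a)$. So they are the two inner calls of a copy of $\rho(b)$, and $j=k+1$. In particular, $k$-patterns occur only inside copies of $x_1$. It follows that $\pi_0(z)$ contains a $(k+1)$-pattern exactly when $z$ is split, and contains no $j$-pattern with $j>k+1$.

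We first deal with the formulas of $\Psi$. Put $z\equiv z'$ if $\rho(z)\approx_\Psi\rho(z')$, and call two one-hole contexts equivalent if they act in the same way on these classes. By Corollary 3.3, this is a congruence of finite index, and $0\equiv1\equiv2$. Take $e,t,a',b'$ from Lemma 4.4. Let $\sigma_0$ replace each constant $c$ by $e(c)$, and replace $a,b$ by $a',b'$.

This substitution preserves skeletons. Since $e(c)\equiv t$ and $a'(t,t)\equiv b'(t,t)\equiv t$, we have $\sigma_0(z)\equiv t$ for all $z$. Thus all the words $\pi_0(\sigma_0(z))$ are $\approx_\Psi$-equivalent. Moreover, the map

$$\pi(z)=\widehat{\pi_0(\sigma_0(z))}$$

is a presentation. Indeed, the value of a formula of $\Psi$ at a position of a template $\rho(\sigma_0(f))$, or of the outer template, depends only on that template and on the words in its holes. These words can be replaced one at a time by $\rho(t)$ without changing the value.

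By Theorem 4.3, there is a faithful map $r$ such that $K\circ\pi\circ r$ is a presentation. Put

$$y_0=\pi_0\bigl(\sigma_0(r(a(1,1)))\bigr),\qquad y_1=\pi_0\bigl(\sigma_0(r(b(1,1)))\bigr).$$

The words $K(\widehat{y_0})$ and $K(\widehat{y_1})$ have the same first letter and the same last letter. By Theorem 3.2, $y_0\approx_\Phi y_1$. As $b(1,1)$ is split and $a(1,1)$ is not, $y_1$ contains a $(k+1)$-pattern and $y_0$ does not. This completes the induction. ∎

**Theorem 5.2.** *For every $k\geq0$, no one-way formula of depth at most $k$ defines the same language as $\Diamond\alpha_{k+1}$. This holds already over balanced words, and over the infinite words $wo^\omega$ with $w$ balanced. Hence the nesting of $\mathsf W$ induces a strict hierarchy over CaRet, and no level of it contains first-order logic.*

*Proof.* Given such a formula $\varphi$, apply Proposition 5.1 to $k+1$ and $\{\varphi\}$. Then $\varphi$ has the same value at the first positions of $\langle x_0\rangle$ and $\langle x_1\rangle$, and likewise after appending $o^\omega$. Only the second word contains a $(k+1)$-pattern. The last assertion follows from Lemma 2.1. ∎

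The case $k=0$ answers the question of [AAB+08].

**Corollary 5.3.** *CaRet, with or without past operators, is not expressively complete for first-order logic over finite nested words or over infinite nested words. It cannot express that two consecutive calls both have an occurrence of $p$ in their scope.*

**Remark 5.4.** The letter $q$ has not been used, so one atomic proposition suffices. The corollary also shows that no CaRet formula is equivalent to $\mathsf W\Diamond p$ at all positions. In other words, CaRet cannot tell whether the next $p$ precedes the matching return.

### 5.2. Arbitrary walking modalities

A two-way walker may visit the children of $a$ and of $b$ in opposite orders, so the equality $[a']=[b']$ can fail. We therefore drop $b$ and use colours. The use of alternating paths in first-order logic on trees goes back to Potthoff [Pot95].

The *children* of a call are the calls of which it is the caller. A call is *branching* if it has exactly two children and each has a $p$ or a $q$ in its scope. Let $\zeta$ be the sentence stating that some position $i$ labelled $q$ has the following property: as we list the branching calls whose scope contains $i$, from the outermost inward, $i$ lies alternately in the scope of the first child and of the second child, beginning with the first.

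This sentence is first-order. It constrains only the outermost call of the list and the pairs of consecutive calls in it.

**Theorem 5.5.** *No formula built from letters, Boolean connectives and arbitrary walking modalities is equivalent to $\zeta$, over finite nested words or over infinite nested words.*

*Proof.* Let $\varphi$ be such a formula, and let $K$ be the cascade given by Theorem 3.2 for $\{\varphi\}$. Here $\Psi$ is empty. Over the signature without $b$, define $\pi(z)=\langle\rho(z)\rangle$ by

$$\rho(0)=\langle o\rangle,\qquad\rho(1)=\langle p\rangle,\qquad\rho(2)=\langle q\rangle,\qquad\rho(a)=\langle\,\square\,o\,\square\,\rangle .$$

If $z$ has a mark, the branching calls of $\langle\pi(z)\rangle$ correspond to the internal nodes of its skeleton. So this word satisfies $\zeta$ exactly when $z$ has colour $2$, and the same holds after appending $o^\omega$.

Take $r$ from Theorem 4.3, and put $x_c=\pi(r(c))$ for $c=1,2$. By Theorem 3.2, $x_1\approx_{\{\varphi\}}x_2$. Hence $\varphi$ does not distinguish $\langle x_1\rangle$ from $\langle x_2\rangle$, with or without the suffix $o^\omega$. Since $r$ preserves colours, $\zeta$ does. ∎

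## 6. Closing questions

By Theorem 5.5, every expressively complete temporal logic for nested words needs an operator which cannot be defined from deterministic walks. The summary until and the within operators of [AAB+08] play this role. Both of our basic examples exploit the failure of a much weaker test, namely whether some position in the current scope satisfies a given formula. Our results do not say whether adding only this test, with unbounded nesting, makes CaRet complete. Nor do they give an algorithm to decide whether a regular language of nested words is definable in CaRet. Theorem 4.3 provides a necessary condition from which such a study could start.
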